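# Fault-Tolerant Logical Clifford Gates from Code Endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sayginel et al. find logical gates of a stabilizer code from the automorphisms of a binary linear code, and reach some entangling gates through a larger embedded code. Both searches take exponential time. We give faster exact algorithms. For any stabilizer code, any partition of its qubits into blocks of unrestricted size and any given qubit permutation, we compute all logical operators consisting of one Clifford per block followed by that permutation. This takes deterministic polynomial time, and the logical action may be prescribed. The main step is a polynomial-time solution of the isometry problem for algebras with involution in characteristic two, which Ivanyos and Qiao left open and for which the best previous bound was exponential. When the permutation is unknown, we compute the full automorphism group of any $[[n,k]]$ code in randomized time $3^{n/2+o(n)}$, or $2^{n/2+o(n)}$ if $k=o(n)$. The best guarantee through the binary code is about $2.6^n$.

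## I. Introduction

A quantum error correcting code is useful for computation only if its logical qubits can be manipulated without spreading errors. The cheapest such operations act separately on disjoint sets of qubits and then move the qubits. Given a code, we would like to know every operation of this kind that it admits.

Sayginel, Koutsioumpas, Webster, Rajput and Browne [1], building on Calderbank et al. [2], answered this question for **SWAP-transversal** gates, which combine single-qubit Cliffords with a permutation. They map an $[[n,k]]$ code to a binary code of length $3n$ and compute its automorphism group, at a cost exponential in $n-k$. They obtain some CNOT and CZ circuits by repeating the search on a code with up to $\binom n2$ auxiliary qubits.

In this paper we show that the choice of Clifford gates never requires exponential time, even when each gate acts on a large block of qubits. Once the blocks and the permutation are specified, all solutions can be computed in polynomial time. We also lower the worst-case cost of finding the permutations in the SWAP-transversal problem.

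Section II fixes notation and reviews earlier work. Section III gives the polynomial-time algorithm, and Section IV treats unknown permutations. Section V compares running times. The algebraic theorem behind Section III is proved in the appendices. All results are analytical, and the algorithms have not been implemented.

## II. Background

### A. Stabilizer Codes

Up to phases, a Pauli operator is a row vector $(\mathbf x|\mathbf z)\in\mathbb F_2^{2n}$. Commutation is measured by $\langle u,v\rangle=u\Omega v^T$, where $\Omega=\begin{bmatrix}0&I\\I&0\end{bmatrix}$. An $[[n,k]]$ code has a **stabilizer space** $\mathcal S\subseteq\mathcal S^\perp$ of dimension $r=n-k$. Its logical Paulis form the quotient $\mathcal S^\perp/\mathcal S$.

Binary $2n\times2n$ matrices act on the right. The **adjoint** $a^*:=\Omega a^T\Omega$ satisfies $\langle ua,v\rangle=\langle u,va^*\rangle$. Clifford operators modulo Paulis and phases are the symplectic matrices, that is, the solutions of $a^*a=I$.

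A symplectic matrix preserving $\mathcal S$ becomes a logical operator after a Pauli correction. Its **logical action** is the induced map on $\mathcal S^\perp/\mathcal S$. The correction and a circuit are found in polynomial time as in [1], so we work only with matrices.

### B. Fault-Tolerant Logical Operators

Partition the qubits into **blocks**. A **block-transversal** gate applies one Clifford to each block, so an error in one block stays there. Blocks of size one give transversal gates, and blocks of size at most two include the fold-transversal gates of [3].

Large blocks also matter. A transversal gate among $t$ code patches, which may carry different codes, has blocks of size $t$. A fault in one block still damages at most one qubit per patch. Moreover, a fixed partition can support the whole logical Clifford group only if some block has at least $k$ qubits [4].

We describe the permitted circuits by a **gate space**, meaning a linear space $\mathcal G$ of binary $2n\times 2n$ matrices with

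$$ab^*c\in\mathcal G\qquad\text{for all }a,b,c\in\mathcal G. \tag{1}$$

Its **gates** are its symplectic elements. Every subalgebra closed under $*$ is a gate space. Intersections of gate spaces are gate spaces, and so is $\mathcal GP$ for any symplectic $P$. This covers the following circuits.

1. Block-transversal gates followed by a given permutation $P$. Take the block-diagonal matrices times $P$.
2. The restricted gate sets of [1]. Take the span of $\{I,H\}$, $\{I,S\}$ or $\{I,\sqrt X\}$ on each qubit.
3. Gates of either kind that commute with given lattice translations. Intersect with the commutant of the translations.

### C. Previous work

Koutsioumpas and Webster [5] made the method of [1] practical for much larger codes, using Brouwer–Zimmermann enumeration and heuristic sampling of low-weight stabilizers. They construct particular fold-transversal gates from involutions. Their test for a target logical action scales with the orbit sizes of logical Paulis, which can be exponential in $k$.

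Efficient methods are known for single-qubit Clifford equivalence of stabilizer states [6] and for diagonal Clifford gates [7]. Dasu and Burton [8] used endomorphism algebras to classify gates that repeat the same Clifford at every position of several copies of one code. Albert [9] determined the transversal group of CSS codes and generating families for their depth-one two-local gates. For blocks of bounded size, the group can be computed in polynomial time with the subspace stabilizer algorithm of Luks and Miyazaki [10], but the exponent depends on the block size.

Our reduction to algebras with involution follows Brooksbank and Wilson [11] and Ivanyos and Qiao [12]. Their polynomial-time algorithms need odd characteristic, and [12] poses characteristic two as an open problem. This is the case needed for qubits. Following progress in [13], Qiao and Zhang [14] analysed the obstruction in characteristic two and obtained time $2^{O(n)}$ for $n\times n$ binary matrices.

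For classical binary codes of length $N$, Babai reduced equivalence to graph isomorphism by enumerating information sets, in time $2^{N+o(N)}$ [15]. Bennett et al. [16], following Chou, Persichetti and Santini and Nowakowski, used collisions of canonical forms to reach $2^{N/2+o(N)}$. Section IV A uses both ideas, with a smaller family in place of the information sets.

## III. Multi-qubit Physical Gates via Code Endomorphisms

We first drop the requirement that a gate be symplectic, which makes preservation of the code a linear condition. We then find the symplectic matrices in the resulting linear space.

### A. Unitary Elements of an Algebra with Involution

All algebras below are associative, finite-dimensional over $\mathbb F_2$, and given by a basis and multiplication table. An **involution** is a linear map with $(ab)^*=b^*a^*$ and $a^{**}=a$. An element is **symmetric** if $a^*=a$ and **unitary** if $a^*a=1$.

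**Theorem 1.** *Let $E$ be a unital $\mathbb F_2$-algebra with involution, and let $X\subseteq E$ be a subspace closed under $(a,b,c)\mapsto ab^*c$. The set of unitary elements of $X$ is empty or is a coset $gK$ of a group $K$. A deterministic algorithm, running in time polynomial in $\dim E$, decides which case holds. In the second case it returns $g$, generators of $K$ and $|K|$.*

In odd characteristic one solves this problem modulo the radical and then lifts the solution by a step that divides by two. Over $\mathbb F_2$ the lift need not exist.

**Example 1.** Let $E=M_2(\mathbb F_2[\epsilon]/(\epsilon^2))$, with $a^*=B^{-1}a^TB$ and $B=\begin{bmatrix}0&1+\epsilon\\1&0\end{bmatrix}$. Modulo $\epsilon$, all six invertible matrices are unitary. A unitary of $E$ must preserve $\xi^TB\xi=\epsilon\,\xi_1\xi_2$, so at most two of the six lift.

Our proof identifies the liftable solutions in advance. We impose linear conditions, satisfied by every unitary, until the algebra stops shrinking. For the resulting algebra, the elements that lift form an explicit product of classical groups. The lifts are then found by elimination in a 2-group. Appendices A and B give the full argument.

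### B. Logical Operators in a Gate Space

**Theorem 2.** *Let $\mathcal S,\mathcal S'$ be $[[n,k]]$ stabilizer codes and let $\mathcal G$ be a gate space. In deterministic time polynomial in $n$, one can compute all gates of $\mathcal G$ that map $\mathcal S$ to $\mathcal S'$, in the form given by Theorem 1. The same holds if the gates must induce a prescribed logical Clifford $U$.*

**Proof.** Gaussian elimination gives a basis of

$$X:=\{a\in\mathcal G:\ \mathcal Sa\subseteq\mathcal S',\ \ \mathcal S^\perp a\subseteq\mathcal S'^\perp\}.$$

The required gates are exactly the unitary elements of $X$. For $b\in X$, taking orthogonal complements gives $\mathcal S'b^*\subseteq\mathcal S$ and $\mathcal S'^\perp b^*\subseteq\mathcal S^\perp$. Together with (1), this shows that $X$ is closed under $ab^*c$, so Theorem 1 applies.

Each $a\in X$ induces a map $[a]:\mathcal S^\perp/\mathcal S\to\mathcal S'^\perp/\mathcal S'$. This map is linear in $a$, and $[ab^*c]=[a][b]^*[c]$. Since $UU^*=I$, the subspace

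$$X_U:=\{a\in X:\ [a]\in\{0,U\}\}$$

is also closed under $ab^*c$. A unitary element of $X_U$ induces an invertible map, which must be $U$. Apply Theorem 1 to $X_U$. $\square$

In particular, we obtain the whole block-transversal group of any code, CSS or not, with an exponent independent of the block sizes. A second run with $U=I$ gives the kernel of the logical action, and the ratio of the two orders counts the logical gates. If a device offers a list of cheap permutations, we run the algorithm once for each. For $k=0$, the theorem decides whether two multipartite stabilizer states are related by Cliffords local to the parties.

**Example 2.** Take the $[[4,2,2]]$ code with blocks $\{1,3\}$ and $\{2,4\}$. Change basis in each block so that $XX$ and $ZZ$ become $ZI$ and $IZ$. Then $\mathcal S$ consists of the pairs $((0|\mathbf z),(0|\mathbf z))$, and $\mathcal S^\perp$ of the pairs $((\mathbf x|\mathbf z),(\mathbf x|\mathbf z'))$. The space $X$ consists of the matrices

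$$\begin{bmatrix}C&Q\\0&D\end{bmatrix}\oplus\begin{bmatrix}C&Q'\\0&D\end{bmatrix}.$$

Such a matrix is unitary when $D=C^{-T}$ and both $QC^T$ and $Q'C^T$ are symmetric. There are therefore $6\cdot8\cdot8=384$ gates. The logical action is determined by $C$ and $Q+Q'$, and takes 48 values. One of these gates is the circuit $S_1S_3CZ_{1,3}$ found in [1] with an embedded code.

Theorem 1 also reduces the time for matrix tuple congruence in [14] from exponential to polynomial.

**Corollary 3.** *Let $A_1,\dots,A_m,B_1,\dots,B_m$ be $n\times n$ matrices over $\mathbb F_{2^f}$. In deterministic time $\mathrm{poly}(n,m,f)$ one can compute the coset of invertible $P$ with $A_j=PB_jP^T$ for all $j$, or show that there is none.*

**Proof.** Regard pairs of matrices as an $\mathbb F_2$-algebra with $(P,Q)^*=(Q^T,P^T)$. Define $X$ by $A_jQ=PB_j$ and $A_j^TQ=PB_j^T$ for all $j$. Transposing gives $B_jP^T=Q^TA_j$ and $B_j^TP^T=Q^TA_j^T$, and substitution shows closure under $ab^*c$. The unitary elements are those with $Q=P^{-T}$. $\square$

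## IV. Automorphisms with Unknown Permutations

Let $\mathrm{Aut}(\mathcal S)\le S_3\wr S_n$ be the group of all SWAP-transversal gates preserving $\mathcal S$. This is the group computed in [1].

### A. Arbitrary Stabilizer Codes

**Theorem 4.** *For every $[[n,k]]$ stabilizer code, generators of $\mathrm{Aut}(\mathcal S)$ can be computed, with failure probability at most $2^{-n}$, in expected time*

$$\sqrt{\tbinom nk\,2^{\,n-k}}\;\cdot\,2^{(\log n)^{O(1)}}. \tag{2}$$

Write $\mathbb F_4=\{0,1,\omega,\omega^2\}$. A **coordinate** on a qubit is an additive bijection from its four Paulis to $\mathbb F_4$, viewed as a function on $\mathbb F_2^{2n}$. Each qubit has six coordinates. They form two **orientations**, the nonzero multiples of $z+\omega x$ and those of $z+\omega^2x$.

The additive maps $\mathcal S\to\mathbb F_4$ form an $\mathbb F_4$-space of dimension $r$. A **frame** is a choice of $r$ qubits, with one orientation on each, such that one coordinate from each chosen orientation gives a basis of this space. There are at most $\Phi:=\binom nk2^{n-k}$ frames, and $\mathrm{Aut}(\mathcal S)$ permutes them.

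**Proof of Theorem 4.**

*Frames exist.* Put the check matrix in standard form [17] and apply $H$ to the qubits carrying its $Z$ pivots. The $X$-part is then the identity on some set of $r$ qubits. Let $M$ be the $Z$-part on that set. The chosen coordinates take the values $M+D$ on the generators, where each entry of the diagonal matrix $D$ can be either $\omega$ or $\omega^2$.

Choose these entries in order. The $j$th leading principal minor of $M+D$ is an affine function of $D_{jj}$ whose slope is the preceding minor. If that minor is nonzero, at most one choice makes the new minor vanish. Hence $M+D$ can be made invertible.

*A frame turns the code into a graph.* For a frame $f$, let $\Gamma_f$ have the $6n$ coordinates as vertices, with those of $f$ marked. Use arcs of two colours for $\psi\mapsto\omega\psi$ and $\psi\mapsto\psi^2$. On $\mathcal S$, every coordinate has a unique expansion

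$$\psi=\sum_i\psi_i, \tag{3}$$

where $i$ runs over the qubits of $f$ and $\psi_i$ is zero or lies in the chosen orientation. Draw an arc of a third colour from $\psi$ to each nonzero $\psi_i$.

The graph determines $\mathcal S$. Indeed, the common solution space of the equations (3) contains $\mathcal S$. All additive maps from that space to $\mathbb F_4$ are spanned by $r$ coordinates, so its dimension is at most $r$.

The first two colours describe the regular action of $\mathrm{GL}_2(2)$ on the coordinates of each qubit, by composition on the output side. The vertex permutations commuting with this action are exactly those induced by $S_3\wr S_n$. It follows that the isomorphisms $\Gamma_f\to\Gamma_{f'}$ are exactly the elements of $\mathrm{Aut}(\mathcal S)$ taking $f$ to $f'$.

*Frames can be sampled symmetrically.* Go through the $2n$ orientations in uniformly random order. Keep an orientation if it and those already kept are contained in a frame. Frames are the common independent sets of size $r$ of a linear matroid and a partition matroid, so this test takes polynomial time [18]. The result is a frame, and its distribution is invariant under $\mathrm{Aut}(\mathcal S)$.

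*Collisions give the group.* Canonical forms and isomorphism cosets of graphs are computable in time $2^{(\log n)^{O(1)}}$ [19]. In one round, sample frames independently until two of their graphs have the same canonical form. There are at most $\Phi$ canonical forms, so the birthday bound gives an expected $O(\sqrt\Phi)$ samples. Compute the coset of isomorphisms between the two graphs, and adjoin its representative and generators to the group $K$ found so far.

Condition on the sequence of sampled orbits. The frames are then independent and uniform in their orbits, so a uniform element of the returned coset is uniform in $\mathrm{Aut}(\mathcal S)$. While $K$ is a proper subgroup, each round therefore enlarges it with probability at least $1/2$. At most $L=\lceil\log_2(6^nn!)\rceil$ enlargements are possible. By Hoeffding's inequality, $8L$ rounds fail with probability at most $e^{-9L/4}\le2^{-n}$. $\square$

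**Example 3.** The $[[5,1,3]]$ code has at most $5\cdot2^4=80$ frames. Its binary representation in [1] has $\binom{15}4=1365$ candidate information sets.

### B. LDPC Codes

An invariant spanning set of stabilizers reduces the problem to graph automorphisms [1, 5]. For bivariate bicycle codes, [1] conjectures that the given checks are all the stabilizers of minimum weight, which would make them such a set. The following supplement shows that a set of bounded degree is available without any such conjecture.

**Proposition 5.** *Fix $b,\ell,\Delta$. Suppose that blocks have at most $b$ qubits, each given check meets at most $\ell$ blocks, and each block meets at most $\Delta$ checks. Suppose also that every nontrivial logical Pauli meets more than $\ell/2$ blocks. Then the group of logical operators consisting of a block-transversal gate and an arbitrary permutation of equal-sized blocks is computable in deterministic polynomial time.*

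**Proof.** Call a nonzero stabilizer **elementary** if it meets at most $\ell$ blocks and is not a sum of two nonzero stabilizers on disjoint sets of blocks. Elementary stabilizers are permuted by the group. They span $\mathcal S$, as we see by repeatedly splitting the checks.

Call two blocks adjacent if a check meets both. Suppose an elementary stabilizer had disconnected support. Each check meets at most one component, so the restriction to a smallest component lies in $\mathcal S^\perp$. It meets at most $\ell/2$ blocks and therefore lies in $\mathcal S$, a contradiction. Thus each block meets a bounded number of elementary stabilizers, and all of them can be listed in polynomial time.

Form a graph with a vertex for each nonzero Pauli on each block, joining those that anticommute. Add a vertex of a second colour for each elementary stabilizer, joined to its nonzero restrictions to blocks. The blocks are the connected components on the first colour, and a bijection preserving a nondegenerate symplectic form is linear. The graph automorphisms are therefore exactly the required gates. The degree is bounded, so Luks's algorithm [20] computes them in polynomial time. $\square$

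With $b=1$ and $\ell=\Delta=6$, this covers every weight-six bivariate bicycle code of distance at least four.

## V. Computational Complexity

| Problem | Earlier guarantee | This work |
|---|---|---|
| Matrix tuple congruence over $\mathbb F_2$ | Exponential [14] | Polynomial |
| All block-transversal gates, given permutation | Polynomial for bounded blocks [10] | Polynomial for all blocks |
| $\mathrm{Aut}(\mathcal S)$, any $k$ | $(27/4)^{n/2+o(n)}$, by the method of [16] | $3^{n/2+o(n)}$ |
| $\mathrm{Aut}(\mathcal S)$, $k=o(n)$ | $(27/4)^{n/2+o(n)}$, by the method of [16] | $2^{n/2+o(n)}$ |

The bound stated in [16] is $2^{3n/2+o(n)}$ at length $3n$. The table credits that method with the sharper count $\binom{3n}{r}^{1/2}$. Since $\binom{3n}r\ge3^r\binom nr$, the exponential factor in (2) is smaller by at least $(3/2)^{r/2}$ at every rate. The bound $3^{n/2}$ follows from $\sum_k\binom nk2^{n-k}=3^n$.

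At low rates, (2) is roughly the square root of the number $2^{n-k}$ of stabilizers. At high rates it can exceed that number. However, $2^{n-k}$ bounds only the enumeration of codewords and does not bound the backtrack search that follows it.

The unrestricted problem contains the automorphism problem for classical binary codes, through codes with only $Z$-checks. That problem is at least as hard as graph isomorphism [21]. A polynomial-time version of Theorem 4 would therefore give a polynomial-time graph isomorphism test.

## VI. Conclusion

For any stabilizer code, partition and given permutation, all block-transversal Clifford gates can be computed in polynomial time. The same algorithm implements a target logical gate or proves that the chosen circuit shape cannot do so. For unknown permutations, frames give an exponential improvement in the worst-case cost of the SWAP-transversal problem.

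### Open Questions and Future Work

Our algorithms take the partition as input, and we do not know how to find a good partition efficiently. Theorem 4 still uses exponential time and memory, and it is open whether $2^{n/2+o(n)}$ is achievable at every rate. A practical comparison with the software of [1, 5] also remains to be made.

## Appendix A: Unitary Elements in Characteristic Two

This appendix proves the four lemmas needed for Theorem 1. Appendix B assembles them.

### 1. Notation and Standard Subroutines

We use three known results. Each gives a deterministic polynomial-time algorithm in characteristic two.

- **(F1)** One can compute the radical of an algebra, and an explicit decomposition of the quotient into matrix algebras over finite fields [22].
- **(F2)** One can decide whether two modules over an algebra are isomorphic, and find an isomorphism if so [23].
- **(F3)** Consider nondegenerate alternating or Hermitian forms over a finite field, or quadratic forms with nondegenerate polar form. Reduction to a standard basis decides isometry and finds an isometry. The isometry groups, and the groups $\mathrm{GL}_d(q)$, have known orders and explicit generators [24].

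The generators in (F3) use a primitive element of the field or its quadratic extension. A polynomial-size list containing one can be computed deterministically [25]. We carry out the construction for every candidate and keep all outputs that lie in the group.

Put $T(a):=a+a^*$. For symmetric $h$,

$$(a+b)^*h(a+b)=a^*ha+b^*hb+T(a^*hb),\qquad a^*T(c)a=T(a^*ca). \tag{A1}$$

Let $N$ be a $*$-closed subalgebra of a unital algebra, with $1\notin N$. The invertible elements of $1+N$ form a group. For a symmetric invertible $h\in1+N$, define

$$\mathrm{Sol}(N,h):=\{x\in1+N:\ x^*hx=1\},\qquad \mathrm U(N):=\mathrm{Sol}(N,1).$$

Every solution is invertible, and $\mathrm{Sol}(N,h)$ is empty or a coset $x\,\mathrm U(N)$.

### 2. Reduction to an Even Algebra

Define

$$N':=\{a\in N:\ a^*a\in T(N)\ \text{ and }\ aa^*\in T(N)\},$$

and call $N$ **even** if $N'=N$.

**Lemma A1.** *The set $N'$ is a $*$-closed subalgebra, and $\mathrm U(N')=\mathrm U(N)$. In polynomial time one can compute $N'$ and either show that $\mathrm{Sol}(N,h)$ is empty or find an invertible $x\in1+N$ such that*

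$$h':=x^*hx\in1+N',\qquad \mathrm{Sol}(N,h)=x\,\mathrm{Sol}(N',h').$$

**Proof.** Write $\equiv$ for congruence modulo the subspace $T(N)$. By (A1), the maps $a\mapsto a^*a$ and $a\mapsto aa^*$ are additive modulo $T(N)$. Hence $N'$ is a $*$-closed subspace, computable by Gaussian elimination.

For $a,b\in N'$, both $b^*(a^*a)b$ and $a(bb^*)a^*$ lie in $T(N)$ by (A1), so $ab\in N'$. Since $(1+a)^*(1+a)\equiv1+a^*a$, and likewise in the other order,

$$1+N'=\{y\in1+N:\ y^*y\equiv1\equiv yy^*\}. \tag{A2}$$

This set contains $\mathrm U(N)$, so $\mathrm U(N')=\mathrm U(N)$.

Now let

$$Y:=\{x\in1+N:\ x^*hx\equiv1,\ \ xx^*\equiv h^{-1}\}.$$

For $x=1+a$, the conditions read $a^*ha\equiv1+h$ and $aa^*\equiv1+h^{-1}$. Their left sides are additive modulo $T(N)$, so $Y$ is computable by solving a linear system. Also $\mathrm{Sol}(N,h)\subseteq Y$, because $x^*hx=1$ implies $xx^*=h^{-1}$.

Suppose a solution $g$ exists. For $x=gy$ we have

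$$x^*hx=y^*y,\qquad xx^*+h^{-1}=g(yy^*+1)g^*.$$

Thus $Y=g(1+N')$ by (A1) and (A2). The span of $Y$ is then a free right module of rank one over $\mathbb F_21+N'$.

Use (F2) to find a generator $x$ of this module. It equals $gy$ for an invertible $y\in\mathbb F_21+N'$, and any such $y$ lies in $1+N'$. Hence $x$ is invertible, $Y=x(1+N')$, and $x^*hx=y^*y\in1+N'$.

The algorithm attempts this construction and checks these three properties. Any failure proves that there is no solution. If all three hold, the inclusion $\mathrm{Sol}(N,h)\subseteq x(1+N')$ gives the claim. $\square$

After at most $\dim N$ applications, the algebra is even. If a solution $g$ exists at that point, then $h=(g^{-1})^*g^{-1}\equiv1$ by (A2). We may therefore assume that $h=1+T(b)$ for some $b\in N$.

### 3. Lifting from the Semisimple Quotient

Let $N$ be even. Let $J$ be its radical, which is a nilpotent $*$-closed ideal, and let $e$ be the identity of $\bar N:=N/J$. Extend the quotient map to $\mathbb F_21+N$ by $\bar1=e$. If $\bar N=0$, this subsection and the next are trivial.

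Define

$$\mathcal I:=\{T(j)+z^*z:\ j,z\in J\},\qquad \Lambda:=\{\bar c:\ c\in N,\ T(c)\in\mathcal I\}.$$

By (A1), $\mathcal I$ is a subspace of $J$. It is spanned by $T(J)$ and the elements $z^*z$ for $z$ in a basis of $J$. Both $\mathcal I$ and $\Lambda$ are therefore computable. Since $T(J)\subseteq\mathcal I$,

$$\bar c\in\Lambda\iff T(c)\in\mathcal I. \tag{A3}$$

The subspace $\Lambda$ has three further properties:

- Its elements are symmetric, since $\mathcal I\subseteq J$.
- It contains $T(\bar N)$, since $T\circ T=0$.
- It is stable under $\lambda\mapsto\alpha^*\lambda\alpha$ for $\alpha\in\bar N$, by (A1).

Thus $\Lambda$ is a form parameter in the sense of Bak [26].

Choose $y\in N$ with $\bar y=e$. Since $N$ is even, we can solve $T(w)=y^*y$ for $w\in N$. Then $T(\bar w)=e$. Every $a\in N$ equals $ya+z$ for some $z\in J$, so (A1) gives

$$a^*a+T(a^*wa)\in\mathcal I\qquad\text{for all }a\in N. \tag{A4}$$

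For $\eta\in\bar N$ with $T(\eta)$ invertible, put

$$\mathrm{Iso}(\eta):=\{g\in\bar N:\ g^*\eta g+\bar w\in\Lambda\},\qquad \mathrm O:=\mathrm{Iso}(\bar w).$$

Applying $T$ to the defining condition gives $g^*T(\eta)g=e$, so every such $g$ is invertible. By the stability of $\Lambda$, the set $\mathrm O$ is a group, and $\mathrm{Iso}(\eta)$ is empty or a coset $g\,\mathrm O$.

Isometries of nonsingular quadratic forms are known to lift through a radical [27]. The next lemma determines the exact image of the unitary group of an even algebra. Its proof adapts the parametrization of isometries in [28].

**Lemma A2.** *The image of $\mathrm U(N)$ in $\bar N$ is $\mathrm O$. If $h=1+T(b)$ and $\mathrm{Sol}(N,h)$ is nonempty, then its image is all of $\mathrm{Iso}(\bar w+\bar b)$.*

**Proof.** For $\alpha\in\bar N$, the relation $\bar w+\bar w^*=e$ gives

$$(e+\alpha)^*\bar w(e+\alpha)+\bar w=\alpha+\alpha^*\bar w\alpha+T(\alpha^*\bar w). \tag{A5}$$

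*Solutions map into $\mathrm{Iso}(\bar w+\bar b)$.* If $x=1+a$ is a solution, then $T(a)+a^*a+T(x^*bx)=0$. By (A4) and (A3),

$$\bar a+\bar a^*\bar w\bar a+\bar x^*\bar b\bar x\in\Lambda.$$

By (A5), this says that $\bar x\in\mathrm{Iso}(\bar w+\bar b)$. Taking $b=0$ shows that $\mathrm U(N)$ maps into $\mathrm O$.

*Every $g\in\mathrm O$ lifts.* Put $\alpha=g+e$. Then $\alpha+\alpha^*\bar w\alpha\in\Lambda$ by (A5). Since $g^*=g^{-1}$, we also have $\alpha^*=g^{-1}\alpha$.

As $\bar N$ is semisimple, $\alpha\bar N=\bar p\bar N$ for some idempotent $\bar p$. A suitable power of any preimage of $\bar p$ is an idempotent $p\in N$ lifting it. Taking adjoints gives $\bar N\alpha=\bar N\alpha^*=\bar N\bar p^*$.

It follows that $\alpha=\bar p\alpha\bar p^*$, and that there are $\beta,\gamma\in\bar p^*\bar N\bar p$ with $\alpha\beta=\bar p$ and $\gamma\alpha=\bar p^*$. These two elements agree, since $\gamma=\gamma\alpha\beta=\beta$. Note that $\beta^*$ also lies in $\bar p^*\bar N\bar p$. Therefore

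$$\beta^*(\alpha+\alpha^*\bar w\alpha)\beta=\beta^*+\bar p^*\bar w\bar p\in\Lambda.$$

Adding $T(\beta)$ gives $\beta+\bar p^*\bar w\bar p\in\Lambda$.

Let $c\in N$ lift $\beta$. By (A3), and by (A4) with $a=p$, there are $j,z\in J$ such that

$$p^*p=T(c)+T(j)+z^*z.$$

Set

$$v:=(p+z)p,\qquad \mu:=p^*(c+j+p^*z)p.$$

Then $v^*v=T(\mu)$ by (A1), while $\bar v=\bar p$ and $\bar\mu=\beta$.

Let $\nu_0\in pNp^*$ lift $\alpha$. The element $\mu\nu_0\in p^*Np^*$ reduces to $\beta\alpha=\bar p^*$. It is thus $p^*$ plus a nilpotent element, and has an inverse in the ring $p^*Np^*$. Using this inverse, put $\nu:=\nu_0(\mu\nu_0)^{-1}$. Then

$$p\nu=\nu,\qquad \mu\nu=p^*,\qquad \bar\nu=\alpha.$$

Hence $\nu^*\mu\nu=\nu^*p^*=\nu^*$, and so $\nu^*T(\mu)\nu=T(\nu)$.

Finally, let $u:=1+v\nu v^*$. Then

$$u^*u=1+v\,T(\nu)\,v^*+v\,\nu^*T(\mu)\nu\,v^*=1,\qquad \bar u=e+\bar p\alpha\bar p^*=g.$$

This proves the first statement. For the second, the coset $x\,\mathrm U(N)$ of solutions maps onto $\bar x\,\mathrm O=\mathrm{Iso}(\bar w+\bar b)$. $\square$

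### 4. Solving the Semisimple Problem

**Lemma A3.** *In polynomial time one can find an element of $\mathrm{Iso}(\eta)$ or show that it is empty, and compute generators and the order of $\mathrm O$.*

**Proof.** Use (F1) to split $\bar N$ into minimal $*$-closed ideals. The identity $\varepsilon$ of such an ideal is central and symmetric, so $\varepsilon\lambda=\varepsilon^*\lambda\varepsilon\in\Lambda$ for all $\lambda\in\Lambda$. Thus $\Lambda$ splits too, and we may assume that there is only one ideal.

Suppose first that $*$ is nontrivial on the centre. Then some central $\theta$ has $T(\theta)=e$, and every symmetric $s$ equals $T(\theta s)$. So $\Lambda$ consists of all symmetric elements, and the condition on $g$ is just $g^*T(\eta)g=e$. There are two possibilities.

- The involution exchanges two matrix algebras. One component of $g$ is an arbitrary invertible matrix and determines the other, so $\mathrm O\cong\mathrm{GL}_d(q)$.
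- The algebra is simple. Then $*$ is the adjoint for a nondegenerate Hermitian form, and $g$ is an isometry between two such forms.

Suppose instead that $*$ fixes the centre. Then $\bar N=M_d(\mathbb F_q)$ and $a^*=B^{-1}a^TB$ for an invertible symmetric matrix $B$. Left multiplication by $B$ takes symmetric elements to symmetric matrices and $T(\bar N)$ to the alternating matrices. It takes $g^*\eta g$ to $g^T(B\eta)g$. Again there are two possibilities.

- The space $B\Lambda$ consists of the alternating matrices. Then $g$ is an isometry between the quadratic forms $\xi^TB\eta\,\xi$ and $\xi^TB\bar w\,\xi$. Their polar forms $BT(\eta)$ and $B$ are nondegenerate.
- Some $D\in B\Lambda$ has $D_{jj}\ne0$. For matrix units $E_{jl}$ and $t\in\mathbb F_q$, the space then contains $(tE_{jl})^TD(tE_{jl})=t^2D_{jj}E_{ll}$. Every field element is a square, so $B\Lambda$ contains all symmetric matrices. Then $g$ is an isometry between the alternating forms $BT(\eta)$ and $B$.

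The form defining the involution is found by linear algebra. In all four cases, (F3) finishes the computation. $\square$

### 5. Solving the Problem in the Radical

The last step is an instance of the standard orbit algorithm for unipotent groups; compare [29]. We include a direct proof.

**Lemma A4.** *For symmetric $h\in1+J$, one can in polynomial time find an element of $\mathrm{Sol}(J,h)$ or show that it is empty, and compute generators and the order of $\mathrm U(J)$.*

**Proof.** Refine the powers of $J$ to a chain of subspaces $J=J_0\supset J_1\supset\dots\supset J_s=0$ with one-dimensional quotients. Then $JJ_i+J_iJ\subseteq J_{i+1}$. Consequently, for $t\in J_i$ and $y\in1+J$,

$$y^*(1+t)y\equiv y^*y+t\pmod{J_{i+1}}. \tag{A6}$$

Let $K_i:=\{y\in1+J:\ y^*y\in1+J_i\}$, so that $K_0=1+J$ and $K_s=\mathrm U(J)$. By (A6) and induction, $K_i$ is a group and

$$\delta_i:K_i\to J_i/J_{i+1}\cong\mathbb F_2,\qquad y\mapsto y^*y+1,$$

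is a homomorphism with kernel $K_{i+1}$.

Say that $y\ne1$ has **depth** $i$ if $y+1\in J_i\setminus J_{i+1}$. Each group $1+J_{i+1}$ has index two in $1+J_i$. A subgroup in which exactly $m$ depths occur therefore has order $2^m$, and is generated by any list with one element of each of those depths. Call such a list a basis. A basis of $K_0$ is read off from the chain.

Given a basis of $K_i$, evaluate $\delta_i$ on it. If all values vanish, then $K_{i+1}=K_i$. Otherwise let $y_0$ be the deepest basis element with $\delta_i(y_0)\neq0$. Replace every other basis element $y$ having $\delta_i(y)\neq0$ by $yy_0$, and delete $y_0$. The remaining elements keep their depths and lie in $K_{i+1}$. Since $|K_{i+1}|=|K_i|/2$, they form a basis of it. This computes $\mathrm U(J)$ and its order.

To solve the equation, suppose inductively that $h=1+t$ with $t\in J_i$. If $t\in J_{i+1}$, go to the next level. Otherwise (A6) shows that every solution $y$ lies in $K_i$ and has $\delta_i(y)\ne0$. If $\delta_i$ is trivial, there is no solution. If it is not, replace $h$ by $y_0^*hy_0\in1+J_{i+1}$, which preserves solvability. After the last level $h=1$, and the ordered product of the elements used solves the original equation. $\square$

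## Appendix B: Algorithm

**Proof of Theorem 1.** Let $A$ be the span of the products $a^*b$ with $a,b\in X$. The closure of $X$ under $ab^*c$ makes $A$ a $*$-closed algebra and $X$ a right $A$-module.

If $X$ contains a unitary $g$, then $1\in A$ and $X=gg^*X\subseteq gA\subseteq X$. Thus $X$ is free of rank one over $A$, and each of its generators is invertible. This justifies the first step below.

**Input:** An algebra $E$ with involution and a basis of $X$.

**Output:** A unitary element of $X$ with generators and the order of $K$, or EMPTY.

**Method:**

1. Check that $1\in A$, and use (F2) to find an invertible $x_0$ with $X=x_0A$. Return EMPTY if this fails. The unitaries of $X$ are the elements $x_0y$ with $y\in A$ and $y^*(x_0^*x_0)y=1$.
2. Work in $\mathbb F_2\times A$, with $N=0\times A$ and $h=(1,x_0^*x_0)$. The elements $y$ of Step 1 are the second components of $\mathrm{Sol}(N,h)$.
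3. Apply Lemma A1 until $N$ is even, recording the multipliers. Solve $h=1+T(b)$ for $b\in N$. Return EMPTY if either task fails.
4. Compute $J$, $\Lambda$ and $w$. Use Lemma A3 to choose any $g\in\mathrm{Iso}(\bar w+\bar b)$, or return EMPTY.
5. Choose any $x\in1+N$ with $\bar x=g$. Then $x$ is invertible and $x^*hx\in1+J$. Use Lemma A4 to find $y\in\mathrm{Sol}(J,x^*hx)$, or return EMPTY. Undo Steps 1–3 on the solution $xy$.
6. Repeat the lifting in Step 5 with $h=1$ for each generator of $\mathrm O$. Return the second components of these lifts and of the generators of $\mathrm U(J)$, together with the order $|\mathrm O|\,|\mathrm U(J)|$.

If a solution exists, Lemma A2 gives one, say $x'$, lying above the particular $g$ chosen in Step 4. Then $x^{-1}x'\in\mathrm{Sol}(J,x^*hx)$, so Step 5 succeeds. No choice is ever revisited.

By the same lemma, $\mathrm U(N)$ maps onto $\mathrm O$, and its kernel is $\mathrm U(J)$. By Lemma A1, Step 3 leaves $\mathrm U(N)$ unchanged. Step 6 therefore returns the unitary group $K$ of $A$ and its order.

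Step 3 has at most $\dim E$ iterations, Step 6 lifts polynomially many generators, and every subroutine is deterministic and runs in polynomial time. $\square$
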